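\documentclass[prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\br}{{\bf r}}
\newcommand{\by}{{\bf y}}
\newcommand{\be}{{\bf e}}
\newcommand{\hk}{\hat{\bf k}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}

\begin{document}

\title{X-ray fluorescence holography: how many energies remove the diffraction limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations indicate that x-ray fluorescence holograms can be deconvolved beyond the diffraction limit by fitting a positive charge density. We determine how many energies make this fit exact. For $s$ point atoms within a distance $R$ of the emitter, and wave numbers up to $k$, a number of order $kR+s^{1/3}\ln(2+kR)$ suffices. This holds for any spacing of the atoms, any choice of the energies and any open aperture, and the error obeys a power law in the noise with the best possible exponent. In a fixed relative energy band, order $kR+s^{1/3}$ energies are necessary when only positivity is imposed. When the total charge is also fixed and the density is confined to small sites free of twin overlap, the capacity of $m$ energies is exactly $\binom{2m+3}{3}-1$ point charges per site.
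\end{abstract}

\maketitle

\section{Introduction}

In x-ray fluorescence holography (XFH) an atom of the sample acts as the source of an x-ray wave \cite{Szoke,Tegze} or, by reciprocity, as its detector \cite{Gog}. The interference with the waves scattered by its neighbors is recorded as a function of direction. Back-propagation \cite{Barton} turns this pattern into a three-dimensional image, which is blurred on the scale of the wavelength and accompanied by an inverted twin.

Marchesini, Fadley and Garc\'{\i}a de Abajo \cite{MFG} proposed to remove the blur by deconvolution. In their simulations at one and two energies, the best method was a maximum likelihood (ML) fit with a positive density and a constrained number of electrons. Later methods use spherical-harmonic analysis \cite{Wang} or $L^1$ regularization \cite{Matsushita}. To our knowledge none of them comes with a proof of recovery. The question left open is when the fitted density must be the true one, given that every positive density, atomic or not, competes in the fit.

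That positivity can give super-resolution is well known \cite{Donoho}. Guarantees without a minimum separation exist in one dimension \cite{Schiebinger} and in several \cite{Eftekhari,Kurmanbek}. The latter require a kernel that factors into one-dimensional Chebyshev systems, with $2s+1$ samples per axis for $s$ sources. The XFH kernel is not of this kind, and each energy samples only a sphere in reciprocal space. Other results compare point sources only with point sources \cite{ElBadia,Liu}, which does not cover the convex fit. Closest to our method is the theorem of Kounchev and Render \cite{KR} that a measure on an algebraic surface is fixed by its polyharmonic moments up to a finite order. Holograms supply these moments only approximately, so we need an inequality that is uniform in the atomic positions.

In this article we prove such an inequality and deduce that the number of energies needed grows only as the cube root of the number of atoms. We then show that this law cannot be improved, and finally treat experiments with few energies, for which we find an exact threshold. All results are analytical.

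\section{Basic imaging concepts}

We keep the model of Ref.~\onlinecite{MFG}: single scattering, an isotropic scattering factor and no absorption. A \emph{density} is a finite nonnegative measure on the region $r_0\le r\le R$, where $r=|\br|$ and $r_0>0$ excludes the emitter. An \emph{atom} is a point charge. The holograms at wave numbers $0<k_1<\dots<k_m=k$ are
\begin{equation}
\chi_j[\rho](\hk)=2r_e\int\frac{\cos[k_j(r-\hk\cdot\br)]}{r}\,d\rho(\br),
\label{holo}
\end{equation}
where $r_e$ is the classical electron radius. They are measured for $\hk$ in a nonempty open subset $\sigma$ of the unit sphere $S^2$. We put $\|\chi\|^2=\sum_j\int_\sigma|\chi_j|^2$.

The ML fit minimizes the distance in this norm between the data and the holograms of a trial density $\rho'$. If $\rho'$ fits at least as well as the true density $\rho$, then
\begin{equation}
\epsilon=\|\chi[\rho']-\chi[\rho]\|
\end{equation}
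is at most twice the norm of the noise. We measure the image error by
\begin{equation}
D(\rho,\rho')=\sup_f\int f\,d(\rho'-\rho),
\end{equation}
where $|f|\le1$ and $f$ has Lipschitz constant at most $1/R$. Moving a unit charge by $\delta\le R$ gives $D=\delta/R$.

Below, $C,C_0,C_1,\dots$ are absolute constants. The letter $A$ denotes constants that may depend on the experiment and on $s$, but not on the positions or charges of the atoms. A function is \emph{polyharmonic of order $p$} if $\Delta^pf=0$.

\section{Positivity and polyharmonic moments}

The difference $\rho'-\rho$ can be negative only at the true atoms. We say that a real measure $\omega$ on the closed unit ball $B$ has \emph{index $n$} if it is nonnegative outside a set of at most $n$ points, $n\ge1$. Let $\cM_n(\omega)$ be the largest modulus of its monomial moments of degree at most $2n$. Let $\|f\|_{(N)}$ be the largest value on $B$ of $\|D^jf\|/j!$, $j\le N$, with the derivatives normed as multilinear forms.

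\begin{lemma}\label{kergin}
If $\omega$ has index $n$, then
\[
\Big|\int f\,d\omega\Big|\le36^n\,\cM_n(\omega)\,\|f\|_{(2n)} .
\]
\end{lemma}

The proof is in Appendix~\ref{appA}. Used directly, this lemma would require a number of energies proportional to $n$. The gain comes from the next one.

Let $Y_{l\mu}(\br)$ be real solid harmonics, orthonormal for the normalized area on $S^2$, and set
\begin{align}
M_{al\mu}&=\int r^{2a}Y_{l\mu}\,d\omega,\nonumber\\
\|\omega\|^2&=\sum_{a,l,\mu}8^{-2(2a+l)}M_{al\mu}^2 .
\end{align}
We write $\|\omega\|_p$ for the same norm restricted to $a<p$. It involves only polyharmonic test functions of order $p$.

\begin{lemma}\label{main}
Let $d$ be the least integer with $\binom{d+3}{3}>n$, and let $p=2d$, so that $p\le4n^{1/3}$. If $\omega$ has index $n$, then
\begin{equation}
\|\omega\|\le(2n)^{C_1p}\,\|\omega\|_p .
\label{coerc}
\end{equation}
\end{lemma}

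\emph{Proof.} We first show that high degrees contribute little. Let $g_N^2=\sum_{2a+l=N}M_{al\mu}^2$. Then $g_N$ is the maximum of $\int f\,d\omega$ over homogeneous polynomials $f$ of degree $N$ with unit $L^2(S^2)$ norm. These form a rotation-invariant space of dimension at most $(N+1)^2$, so $|f|\le N+1$ on $B$. A symmetric multilinear form on a Euclidean space has the same norm as its polynomial \cite{Banach}. Hence $\|f\|_{(2n)}\le2^N(N+1)\le4^N$. Since $\cM_n\le64^n\|\omega\|$, Lemma~\ref{kergin} gives
\begin{equation}
8^{-N}g_N\le\min(1,2^{12n-N})\,\|\omega\| .
\label{decay}
\end{equation}

On $T=\{\zeta\in\mathbb C:|\zeta|=1/8\}\times S^2$, with normalized measure, define
\begin{equation}
G_\omega(\zeta,\be)=\sum M_{al\mu}\,\zeta^{2a+l}Y_{l\mu}(\be).
\end{equation}
(This is the Cauchy--Hua transform of $\omega$ \cite{Hua}.) We have $\|G_\omega\|_2=\|\omega\|$, and Eq.~(\ref{decay}) yields
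\begin{equation}
\sup|G_\omega|\le\sum_N(N+1)8^{-N}g_N\le Cn^2\|\omega\| .
\label{flat}
\end{equation}
For a polynomial $f$ put $f^*(\zeta,\be)=f(\be/\zeta)$. Testing on $f=r^{2a}Y_{l\mu}$ shows that
\begin{equation}
\int f\,d\omega=\int_Tf^*G_\omega .
\label{pair}
\end{equation}
Let $H\subset L^2(T)$ be the closed span of the functions $\zeta^{2a+l}Y_{l\mu}(\be)$, $a\ge0$, and let $\Pi$ project orthogonally onto it. The complex conjugates of the $f^*$ span $H$. Applying Eq.~(\ref{pair}) to a product $fQ$ therefore gives
\begin{equation}
G_{Q\omega}=\Pi(Q^*G_\omega)
\end{equation}
for every real polynomial $Q$.

By counting coefficients, some nonzero real polynomial $P$ of degree at most $d$ vanishes at the $n$ exceptional points. Take $Q=P^2$, scaled so that $\sup_T|Q^*|=1$. Split $G_\omega=G_<+G_\ge$ according to $a<p$ or $a\ge p$, so that $G_\ge\in\zeta^{2p}H$.

Now $H$ is the closure of the polynomials in $\by=\zeta\be$, and $\zeta^2=\by\cdot\by$. Because $\deg Q\le p$, the function $\zeta^{2p}Q^*$ is itself a polynomial in $\by$. Thus $Q^*G_\ge$ already lies in $H$, and
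\begin{equation}
Q^*G_\omega=G_{Q\omega}+(1-\Pi)(Q^*G_<).
\label{division}
\end{equation}
The last term has norm at most $\|\omega\|_p$. The measure $Q\omega$ is nonnegative. Since $Q$ has only components with $a<p$, its mass is $\int_TQ^*G_<\le\|\omega\|_p$. The norm of a nonnegative measure is at most its mass times $\sum(N+1)8^{-N}<2$. Hence
\begin{equation}
\|Q^*G_\omega\|_2\le3\|\omega\|_p .
\label{upper}
\end{equation}

It remains to divide by $Q^*$. Appendix~\ref{appA} shows that, for $0<h<1$, we have $|Q^*|\ge h^{6p}$ outside a subset of $T$ of measure $10ph$. Choose $h=(20pC^2n^4)^{-1}$, with $C$ from Eq.~(\ref{flat}). The exceptional set then carries at most half of $\|G_\omega\|_2^2$, so $\|Q^*G_\omega\|_2\ge h^{6p}\|\omega\|/\sqrt2$. Together with Eq.~(\ref{upper}) this proves the lemma. $\square$

\section{Maximum likelihood beyond the diffraction limit}

\begin{theorem}\label{ball}
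There is an absolute constant $C_0$ such that the following holds whenever
\begin{equation}
m\ge C_0\big[kR+s^{1/3}\ln(2+kR)\big].
\label{count}
\end{equation}
If $\rho$ consists of at most $s$ atoms with total charge $F$, then every density $\rho'$ satisfies
\begin{equation}
D(\rho,\rho')\le A\big(F^{1-1/(2s)}\epsilon^{1/(2s)}+\epsilon\big).
\label{rate}
\end{equation}
In particular, $\rho$ is the unique ML fit to noiseless data. The exponent $1/(2s)$ cannot be increased.
\end{theorem}

Neither $s$ nor $F$ is used in the fit, and atoms may coincide with the twins of other atoms. We give the proof in four steps, in units with $R=1$.

\emph{Including the twin.} Let $\nu=(\rho'-\rho)/r$, let $\check\nu$ be its image under $\br\to-\br$, and put
\begin{equation}
\omega=\tfrac12(1+r)\nu+\tfrac12(1-r)\check\nu .
\end{equation}
Both weights are nonnegative, so $\omega$ has index $n=2s$. The integral $\int f\,d\omega$ equals $\int f\,d\nu$ for even $f$ and $\int rf\,d\nu$ for odd $f$. The difference of the holograms is therefore
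\begin{align}
2r_e\int\Big[&\cos k_jr\,\cos(k_j\hk\cdot\br)\nonumber\\
&+\frac{\sin k_jr}{r}\,\sin(k_j\hk\cdot\br)\Big]d\omega .
\label{entire}
\end{align}
This kernel is entire in $\br$. For $\hk$ in a bounded subset of $\mathbb C^3$, its terms of degree $N$ are bounded on $S^2$ by $A^{N+1}/N!$. So Eq.~(\ref{entire}) defines a hologram, analytic in $\hk$, for any array $M=(M_{al\mu})$ of finite norm, and it depends continuously on $M$.

\emph{What the energies measure.} Suppose the holograms of an array $M$ vanish on $\sigma$, and hence on $S^2$. Let $J_l(x)=(2l+1)!!\,j_l(x)/x^l$, with $j_l$ the spherical Bessel function. By the plane-wave expansion, the $(l,\mu)$ coefficient of the $j$th hologram is a nonzero multiple of $\Phi(k_j^2)$, where
\begin{equation}
\Phi(z)=\sum_a(-1)^ac_{la}M_{al\mu}z^a .
\end{equation}
Here $\sum_a(-1)^ac_{la}x^{2a}$ is $J_l(x)\cos x$ for even $l$ and $J_l(x)\sin x/x$ for odd $l$. Each factor has an alternating series that starts with $1$ and is dominated by that of $\cosh x$. Thus, uniformly in $l$,
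\begin{equation}
1/(2a+1)!\le c_{la}\le4^a/(2a)! .
\end{equation}

Let $I^2=\sum_a8^{-4a}M_{al\mu}^2$ and $\kappa=1+k$, and assume $m\ge16\kappa$. On the circle $|z|=(m/8)^2$ we have $|\Phi|\le Ie^{2m}$ and $|z-k_j^2|\ge\frac34(m/8)^2$. The maximum principle, applied to $\Phi(z)/\prod_j(z-k_j^2)$, gives
\[
|\Phi(z)|\le I\,(26\kappa/m)^{2m}\qquad(|z|=1).
\]
Cauchy's estimate now bounds each $M_{al\mu}$ with $a<p$ by $(2p)!$ times this quantity. Summing over $a$, $l$ and $\mu$,
\begin{equation}
\|M\|_p\le2\,(2p)!\,(26\kappa/m)^{2m}\|M\| .
\label{small}
\end{equation}

For $M\ne0$, this contradicts Eq.~(\ref{coerc}) as soon as
\begin{equation}
2m\ln(m/26\kappa)>C_2\,u\ln2u,\qquad u=s^{1/3}.
\label{cond}
\end{equation}
Condition (\ref{count}) implies this for large $C_0$. Indeed it gives $m\ge\frac12C_0\max(\kappa,u)$, so the logarithm on the left is at least $1$. If $u\le\kappa^2$, then $\ln2u\le3\ln(2+k)$ and Eq.~(\ref{cond}) follows. If $u>\kappa^2$, then $m/26\kappa\ge\sqrt{2u}$ and it follows again.

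\emph{Noise.} We claim that $\|\omega\|\le A\epsilon$. Otherwise there is a sequence of measures of index $n$ and norm $1$ whose holograms tend to zero on $\sigma$. By Eq.~(\ref{decay}), a subsequence of their arrays converges in norm. The limit has norm $1$, satisfies Eq.~(\ref{coerc}) and has zero holograms, which we have just excluded.

\emph{Image error.} For a monomial $f$, the integral $\int f\,d(\rho'-\rho)$ equals $\int rf\,d\omega$ or $\int f\,d\omega$, according to parity. On the support of $\omega$, the function $r$ agrees with a smooth function on $B$. Lemma~\ref{kergin} for $\omega$ thus gives $\cM_s(\rho'-\rho)\le A\epsilon$. In particular the charge of $\rho'$ is at most $F+A\epsilon$.

Now smooth a test function in $D$ over a length $h\le1$. This changes it by at most $h$ and makes $\|f\|_{(2s)}\le Ah^{1-2s}$. Lemma~\ref{kergin} for $\rho'-\rho$, which has index $s$, gives
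\[
D\le h(2F+A\epsilon)+A\epsilon h^{1-2s}.
\]
The choice $h=\min\{1,(\epsilon/F)^{1/(2s)}\}$ proves Eq.~(\ref{rate}).

For sharpness we use the standard moment-matching example (compare Ref.~\onlinecite{WuYang}). Let $\rho'$ be a uniform unit charge on a segment of length $\delta$, and let $\rho$ be its $s$-point Gauss quadrature. Their moments agree through degree $2s-1$, so $\epsilon=O(\delta^{2s})$. Taking for $f$ the distance to the atoms shows that $D\ge\delta/A$. $\square$

\section{Limits of the deconvolution}

Two separate obstructions account for the two terms in Eq.~(\ref{count}). We write
\begin{equation}
S_m=\binom{2m+3}{3}.
\end{equation}

\begin{theorem}\label{limits}
Take any $m$ energies and the full aperture.

(a) Every ball in the imaged region contains $S_m$ points with the following property. For any positive charges on these points, a different density in that ball has the same holograms and the same total charge.

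(b) If $\sum_j\pi/(2k_j)\le R-r_0$, there is a nonzero density whose holograms all vanish.
\end{theorem}

Part (a) is proved in Appendix~\ref{appB}. For (b), a uniform spherical shell of radius $a$ and charge $a^2$ has the hologram $r_e\sin(2k_ja)/k_j$. Place one such shell at each radius
\[
a=r_0+\sum_{j\in J}\frac{\pi}{2k_j},\qquad J\subset\{1,\dots,m\}.
\]
At the $j$th energy, the shells $J$ and $J\cup\{j\}$ cancel in pairs. $\square$

Since $S_m<(2m+2)^3/6$, recovery of all $s$-atom structures requires $m>(3s/4)^{1/3}-1$, even with the charge known. With positivity alone it also requires $m>2k_1(R-r_0)/\pi$, because the density in (b) can be added to any object. For $k_1\ge k/2$ and $r_0\le R/2$, Eq.~(\ref{count}) is therefore optimal up to a constant and the factor $\ln(2+kR)$.

At the energies of 8 and 9~keV used in Ref.~\onlinecite{MFG}, four shells within a thickness of about $0.73$~\AA{} are invisible, whatever their total charge. The excess electrons found in that work were attributed to mutual cancellation. Part (b) shows that such cancellation can be exact.

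\section{Few energies with a known support}

The invisible shells surround the emitter. If the support is restricted, a few energies are enough. From here on $p=2m$, and $\beta$ ranges over the $p$ numbers $\pm k_j$.

Suppose $\nu=(\rho'-\rho)/r$ is carried by finitely many disjoint compact convex sets $\pm K_i$, and that $\epsilon=0$. The $j$th hologram is, up to a constant, the far field radiated by the source $e^{ik_jr}\nu+e^{-ik_jr}\check\nu$. By Rellich's lemma and analytic continuation \cite{CK}, the radiated wave vanishes on the connected exterior of these sets.

Let $\nu_i^+$ and $\nu_i^-$ be the parts of $\nu$ and $\check\nu$ in $K_i$, and let $(\Delta+\beta^2)u=0$ near $K_i$. Cutting $u$ off outside $K_i$ and integrating by parts gives
\begin{equation}
\int u\,\big(e^{i\beta r}d\nu_i^++e^{-i\beta r}d\nu_i^-\big)=0 .
\label{green}
\end{equation}
The case $\beta<0$ follows by complex conjugation.

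Our first application has all scatterers on one side of the emitter, as for an atom adsorbed above a surface.

\begin{theorem}\label{half}
Let $K$ be a compact convex set, of any size, in the half-space $z>0$. A density in $K$ carried by fewer than $m(2m+1)$ rays from the emitter is the only density in $K$ with its holograms.
\end{theorem}

Thus one energy determines any 2 atoms, two energies any 9, and ten energies any 209.

\emph{Proof.} Use the stereographic coordinate $w=(x+iy)/(r+z)$ and put $\gamma=1+|w|^2$. The angular Laplacian is $\Delta_S=\gamma^2\partial_w\partial_{\bar w}$. There are $m(2m+1)$ monomials of degree less than $p$ in ${\rm Re}\,w$ and ${\rm Im}\,w$, so some real polynomial $P\ne0$ of such degree vanishes on the rays. Let $Y=P^2/\gamma^{p-1}$.

Direct differentiation gives the following identity, a form of the conformal covariance of polyharmonic operators \cite{Branson}:
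\begin{align*}
&[\Delta_S+l(l+1)]\,w^a\bar w^b\gamma^{-l}\\
&\quad=\big[ab\,w^{a-1}\bar w^{b-1}+(l-a)(l-b)w^a\bar w^b\big]\gamma^{1-l}.
\end{align*}
If $\min(a,b)\le l$, the nonzero terms on the right satisfy the same condition with $l-1$ in place of $l$. Every monomial in $P^2$ has $\min(a,b)\le p-1$. Hence $\prod_{l<p}[\Delta_S+l(l+1)]Y=0$. Since these factors are coprime polynomials in $\Delta_S$, we can write $Y=\sum_{l<p}Y_l$ on the hemisphere, with $\Delta_SY_l=-l(l+1)Y_l$.

In Eq.~(\ref{green}), where now $\nu^-=0$, take the spherical Hankel wave
\[
u=\frac{e^{-i\beta r}}{r}\,Y_l\sum_{j=0}^l\frac{(l+j)!}{j!\,(l-j)!}\,(2i\beta r)^{-j}.
\]
The integral is a polynomial in $1/\beta$ of degree less than $p$, and it has $p$ zeros. Its constant term $\int Y_l\,d\nu/r$ therefore vanishes. Summing over $l$ gives $\int Y\,d\rho'/r^2=0$, so $\rho'$ lies on the cone $P=0$.

The source is now carried by a compact part of this cone and its inverse. That set has zero volume, and its complement is connected, since from any point off the cones one can escape radially. The radiated wave is locally integrable and vanishes almost everywhere, so $\nu=0$. $\square$

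Our second application concerns split atomic sites. Fix finitely many sites, and confine the density to balls of radius $\delta$ around them. A site is \emph{paired} if its inverse is also a site. At a paired site we assume that the Wronskians of the functions $\cos k_jr$ and of the functions $\sin k_jr$ do not vanish. This excludes only isolated radii.

\begin{theorem}\label{sites}
There is a $\delta>0$, depending only on the sites and the energies, with the following property. Let $\rho$ have at most $S_m-1$ atoms in each unpaired ball and at most $\binom{m+2}{3}-1$ in each paired ball. Then no other density on these balls has the same holograms and an equal or smaller total charge.
\end{theorem}

The proof is in Appendix~\ref{appC}. By Theorem~\ref{limits}(a), the number $S_m-1$ is exact. It is 9 for one energy, 34 for two and 1770 for ten, independently of the number of sites. For paired sites, as in a centrosymmetric crystal, two energies guarantee 3 atoms per site and ten guarantee 219. We do not claim that these last numbers are sharp.

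\section{Conclusions and future possibilities}

We have shown that the positive ML fit of Ref.~\onlinecite{MFG} has no intrinsic resolution limit for point atoms once enough energies are recorded. For a fixed field of view, the necessary and sufficient number is of order $s^{1/3}$. On small unpaired sites, the capacity of the charge-constrained fit is known exactly.

The results have limits. The constant $C_0$ has not been optimized and is too large to guide an experiment, while $A$ and $\delta$ come from compactness arguments. The sharp exponent in Eq.~(\ref{rate}) shows that tight clusters demand very low noise. We have studied the minimizer of the fit, and not the convergence of a particular iteration. It remains to decide whether the logarithm in Eq.~(\ref{count}) is needed, and whether a known total charge can reduce the term $kR$. Extending the analysis to the Thomson factor and to atomic form factors would be the next step toward measured data.

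\appendix

\section{Two polynomial estimates}\label{appA}

\emph{Proof of Lemma~\ref{kergin}.} List the $n$ exceptional points twice each as $\by_1,\dots,\by_{2n}$, adding arbitrary points of $B$ if there are fewer. We use Kergin interpolation in Newton's form \cite{Kergin}, which follows by iterating the fundamental theorem of calculus:
\begin{align*}
f(\br)={}&\sum_{j=0}^{2n-1}\int_{[\by_1,\dots,\by_{j+1}]}\!\!D^jf\,(\br-\by_1,\dots,\br-\by_j)\\
&+\int_{[\by_1,\dots,\by_{2n},\br]}\!\!D^{2n}f\,(\br-\by_1,\dots,\br-\by_{2n}).
\end{align*}
Each integral of $D^jf$ runs over the simplex spanned by the listed points, with a measure of mass $1/j!$.

The $j$th term is a polynomial of degree at most $j$ whose coefficients have absolute sum at most $6^j\|f\|_{(2n)}$. The remainder is bounded by $\|f\|_{(2n)}W$, where $W=\prod_{i=1}^{2n}|\br-\by_i|$. Because the points are doubled, $W$ is a polynomial of degree $2n$, with absolute coefficient sum at most $8^n$. Moreover $W|\omega|=W\omega$. The remainder thus contributes at most $8^n\cM_n\|f\|_{(2n)}$. Finally $\sum_{j<2n}6^j+8^n\le36^n$. $\square$

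\emph{Small values of $Q^*$.} The modulus of a nonzero trigonometric polynomial of degree at most $p$ is a constant times a product of at most $2p$ factors $|e^{i\theta}-z|$. Each obeys
\[
(1+|z|)\,\big|\sin\tfrac12(\theta-\arg z)\big|\le|e^{i\theta}-z|\le1+|z| .
\]
Outside a fraction $2ph$ of the circle, the modulus is therefore at least $h^{2p}$ times its maximum.

The function $Q^*$ has degree at most $p$ in each of $\arg\zeta$ and the two polar angles of $\be$, all taken over a full period. Start at its maximum and release the three angles one at a time. This gives $|Q^*|\ge h^{6p}$ outside a fraction $6ph$ of the three-torus. The measure of $T$ has density at most $\pi/2$ in these coordinates, so the exceptional set has measure at most $10ph$.

\section{Construction of an ambiguous cluster}\label{appB}

\emph{A differential equation.} Let $(\Delta+\beta^2)u=0$ and $v=re^{i\beta r}u$. Put $t=1/r$, $\theta=t\partial_t$ and
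\[
E_i=(\theta+i)(\theta+i+1)+\Delta_S,\qquad i=0,1,\dots
\]
The Helmholtz equation becomes $E_0v=\lambda\,\partial_tv$, with $\lambda=-2\sqrt{-1}\,\beta$. Since $\partial_tE_i=E_{i+1}\partial_t$, induction gives $E_{i-1}\cdots E_0v=\lambda^i\partial_t^iv$. Define $b_i$ by $\prod_j(X^2+4k_j^2)=\sum_ib_iX^i$, and set
\begin{equation}
\cL=\sum_{i=0}^pb_i\,\partial_t^{\,p-i}E_{i-1}\cdots E_0 .
\end{equation}
Then $\cL v=(\sum_ib_i\lambda^i)\,\partial_t^pv=0$ for all $\beta=\pm k_j$. The principal part of $\cL$ is $r^{2p}\Delta^p$. As $b_1=0$ and $E_1t^{-2}=0$, we also have
\begin{equation}
\cL r^2=b_0\,(p+1)!\,r^{p+2}>0 .
\label{charge}
\end{equation}

Let $V$ be the span of $r^2$ and all the functions $r\cos[k_j(r-\hk\cdot\br)]$. The holograms and the total charge are the integrals $\int q\,d\rho/r^2$, $q\in V$. Every $q\in V$ satisfies $\Delta(r^{-p-2}\cL q)=0$. Put $\br=\br_1+\delta\by$, with $\br_1$ the center of the given ball, and normalize. This equation becomes $\cL_\delta q=0$, where the coefficients of $\cL_\delta$ converge smoothly to those of $\Delta^{p+1}$ as $\delta\to0$.

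\emph{The points.} We use the cubature nodes of Berens, Schmid and Xu \cite{BSX}. Let $e:\mathbb R^3\to\mathbb R^3$ be the map given by the three elementary symmetric polynomials. Let $X$ be the image under $e$ of all triples of nodes of the $(p+1)$-point Gauss rule on $[-1,1]$. It has $\binom{p+3}{3}=S_m$ points.

A polynomial $q\ge0$ of degree at most $2p$ that vanishes on $X$ is zero. Indeed $q\circ e$ has degree at most $2p$ in each variable, so the product Gauss rule shows that its integral over the cube is zero. The image of the cube has interior points.

Next, for some large $\varrho$, the only solution $q\ge0$ of $\Delta^{p+1}q=0$ in $|\by|<\varrho$ that vanishes on $X$ is zero. Otherwise take counterexamples with $\varrho\to\infty$. Their spherical means about the origin are nonzero polynomials $\sum_{a\le p}c_a|\by|^{2a}$, which we normalize by $\sum|c_a|=1$. Since $q\ge0$, these means bound $q$ in $L^1$ on balls. By interior elliptic estimates, a subsequence converges locally uniformly to a nonzero entire solution of growth $O(|\by|^{2p})$. This limit is a nonnegative polynomial of degree at most $2p$ that vanishes on $X$, a contradiction.

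\emph{Perturbation.} Fix such a $\varrho$, and let $U$ be the ball $|\by|\le\varrho$. The function $\psi=(\varrho^2-|\by|^2)^{2p+2}$ vanishes to order $2p+2$ on $\partial U$. Hence $\int_Uq\,\cL_\delta^\dagger\psi=0$ for $q\in V$. For small $\delta$, the function $\cL_\delta^\dagger\psi$ is uniformly bounded, and it is uniformly positive on a fixed layer $\varrho'\le|\by|\le\varrho$. For $q\ge0$, a fixed fraction of $\int_Uq$ therefore lies in $|\by|\le\varrho'$.

It follows that for each sufficiently small $\delta$ there is a constant $\Gamma$ with
\begin{equation}
\int_Uq\,d^3y\le\Gamma\sum_{\by\in X}q(\by)
\label{riesz}
\end{equation}
for all $q\in V$ that are nonnegative on $U$. If not, there are $\delta\to0$ and such $q$ with $\int_Uq=1$ and $\sum_Xq\to0$. Interior estimates give a nonnegative polyharmonic limit that vanishes on $X$. It is nonzero because of the mass in $|\by|\le\varrho'$, and this contradicts the choice of $\varrho$.

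The right side of Eq.~(\ref{riesz}) minus the left is a positive functional on $V$, and $V$ contains the strictly positive function $r^2$. By the extension theorem of M.~Riesz, this functional is integration against a measure $\mu\ge0$ on $U$. The measure
\[
r^2\Big(\mu+d^3y|_U-\Gamma\sum_{\by\in X}\delta_{\by}\Big)
\]
is nonzero, is negative only on $X$, and has zero charge and zero holograms. Adding a small multiple of it to any positive charges on $X$ proves Theorem~\ref{limits}(a). $\square$

\section{Calculation for small sites}\label{appC}

\emph{Test functions.} Take the $z$ axis along a site $\br_1$, and put $\by=\br-\br_1$. For a real homogeneous harmonic polynomial $Y$ of degree $l$, the function $u=J_l(\beta|\by|)Y(\by)$ solves the Helmholtz equation. Expand
\[
e^{i\beta(r-r_1)}u=\sum_a(i\beta)^a\phi_a(\by).
\]
The $\phi_a$ are real, and $\phi_a=v_a+O(|\by|^{l+a+1})$, where $v_a$ is homogeneous of degree $l+a$ and $\sum(i\beta)^av_a=e^{i\beta y_z}u$. The Helmholtz equation gives $\Delta v_a=2\partial_zv_{a-1}$, and so $\Delta^av_a=(2\partial_z)^aY$.

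The operator $\partial_z$ maps the harmonic polynomials onto themselves. If $f$ is homogeneous with $\Delta^{a+1}f=0$, we can thus choose $Y$ so that $\Delta^a(f-v_a)=0$. By induction, $f$ is a sum of terms $v_b$ with $b\le a$.

At an unpaired site, Eq.~(\ref{green}) says that $\nu$ annihilates the functions $e^{i\beta r}u$. A combination $\xi(r)$ of the exponentials gives the test function $\sum_a\xi^{(a)}(r_1)\phi_a$, and the first $p$ of these derivatives can be prescribed freely. Hence every homogeneous $f$ with $\Delta^pf=0$ is the leading term of a real test function annihilated by $\nu$.

At a paired site, $\nu^++\nu^-$ annihilates $u\cos k_jr$ and $\nu^+-\nu^-$ annihilates $u\sin k_jr$. The Wronskian condition gives the same conclusion for each of these two measures, with $m$ in place of $p$.

The excess charge of a site is $\int r\,d\nu$. At an unpaired site, subtract test functions from $r$ to remove all Taylor terms of degree below $2p$. Call the result $g$, and its term of degree $2p$ $g_0$. Then $\int g\,d\nu$ is still the excess charge. Since $\cL(rg)=\cL r^2$, evaluating Eq.~(\ref{charge}) at the site gives $\Delta^pg_0>0$.

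\emph{Unpaired sites.} We claim that, for small $\delta$, either $\nu$ vanishes on the ball or its excess charge is positive. Suppose that this fails along a sequence $\delta\to0$. Rescale the balls to $B$ and normalize $\cM_n(\nu)=1$, with $n=S_m-1$.

By Lemma~\ref{kergin}, all moments converge along a subsequence, and they define a functional $\Lambda\ne0$ on polynomials. The rescaled test functions converge with all derivatives to their leading terms. The same lemma therefore gives $\Lambda(f)=0$ whenever $\Delta^pf=0$, and $\Lambda(g_0)\le0$.

Choose polynomials $P_\delta$ of degree at most $p$ and unit norm that vanish at the atoms, and pass to a limit $P\ne0$. The constant $\Delta^pP^2$ is nonnegative, being a positive multiple of the spherical mean of the part of $P^2$ of degree $2p$. Thus $P^2$ is a nonnegative multiple of $g_0$ plus a polyharmonic polynomial of order $p$, and $\Lambda(P^2)\le0$. The nonnegative measures $P_\delta^2\nu$ then have masses tending to zero. It follows that $\Lambda(P^2h)=0$ for every polynomial $h$.

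We finish with a Fischer decomposition \cite{Render}. Let $Q=P^2|\by|^{2(p-\deg P)}$. The map $h\mapsto\Delta^p(Qh)$ does not raise degrees, and it is injective. Indeed, if it annihilates $h$, the leading forms $\tilde Q$ and $\tilde h$ satisfy $\Delta^p(\tilde Q\tilde h)=0$. Then $\tilde Q\tilde h$ contains only spherical harmonics of degree above $\deg\tilde h$. Hence $\int_{S^2}\tilde Q\tilde h^2=0$, which forces $h=0$.

The map is therefore onto, and every polynomial equals $Qh+f$ with $\Delta^pf=0$. This gives $\Lambda=0$, a contradiction.

\emph{Paired sites.} Suppose $(\nu^+,\nu^-)\ne0$ along a sequence $\delta\to0$, and normalize the larger of $\cM_n(\nu^\pm)$ to $1$. The limits $\Lambda^\pm$ are not both zero. Their sum and difference, and hence each of them, annihilate the polyharmonic polynomials of order $m$.

For each sign we can now take $\deg P\le m-1$, so that $\Delta^mP^2=0$ and $\Lambda^\pm(P^2)=0$. The preceding argument, with $m$ in place of $p$, gives $\Lambda^\pm=0$, again a contradiction.

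For small $\delta$, then, $\nu$ vanishes at all paired sites, and each unpaired site where it does not vanish has positive excess charge. Since the total excess is not positive, $\nu=0$. This proves Theorem~\ref{sites}. $\square$

\begin{thebibliography}{99}
\bibitem{Szoke} A. Sz\"oke, AIP Conf. Proc. {\bf 147}, 361 (1986).
\bibitem{Tegze} M. Tegze and G. Faigel, Nature {\bf 380}, 49 (1996).
\bibitem{Gog} T. Gog {\it et al.}, Phys. Rev. Lett. {\bf 76}, 3132 (1996).
\bibitem{Barton} J. J. Barton, Phys. Rev. Lett. {\bf 61}, 1356 (1988); {\bf 67}, 3106 (1991).
\bibitem{MFG} S. Marchesini, C. S. Fadley, and F. J. Garc\'{\i}a de Abajo, arXiv:cond-mat/0202064.
\bibitem{Wang} Y. Wang, J. Bai, and T. A. Tyson, Phys. Rev. B {\bf 85}, 220102 (2012).
\bibitem{Matsushita} T. Matsushita, e-J. Surf. Sci. Nanotechnol. {\bf 14}, 158 (2016).
\bibitem{Donoho} D. L. Donoho, I. M. Johnstone, J. C. Hoch, and A. S. Stern, J. R. Stat. Soc. B {\bf 54}, 41 (1992).
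\bibitem{Schiebinger} G. Schiebinger, E. Robeva, and B. Recht, arXiv:1506.03144.
\bibitem{Eftekhari} A. Eftekhari, T. Bendory, and G. Tang, arXiv:1805.09513.
\bibitem{Kurmanbek} B. Kurmanbek and E. Robeva, arXiv:2210.09979.
\bibitem{ElBadia} A. El Badia and T. Ha-Duong, Inverse Problems {\bf 16}, 651 (2000).
\bibitem{Liu} P. Liu, Y. He, and H. Ammari, arXiv:2211.13541.
\bibitem{KR} O. Kounchev and H. Render, arXiv:1112.1511.
\bibitem{Banach} S. Banach, Studia Math. {\bf 7}, 36 (1938).
\bibitem{Hua} L. K. Hua, {\it Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains} (AMS, Providence, 1963).
\bibitem{WuYang} Y. Wu and P. Yang, arXiv:1807.07237.
\bibitem{CK} D. Colton and R. Kress, {\it Inverse Acoustic and Electromagnetic Scattering Theory} (Springer, Berlin, 1998), Chap.~2.
\bibitem{Branson} T. P. Branson, Trans. Amer. Math. Soc. {\bf 347}, 3671 (1995).
\bibitem{Kergin} P. Kergin, J. Approx. Theory {\bf 29}, 278 (1980); C. A. Micchelli and P. Milman, {\it ibid.} {\bf 29}, 294 (1980).
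\bibitem{BSX} H. Berens, H. J. Schmid, and Y. Xu, Arch. Math. {\bf 64}, 26 (1995).
\bibitem{Render} H. Render, Duke Math. J. {\bf 142}, 313 (2008).
\end{thebibliography}

\end{document}
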